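# Oscillations of multiplicity moments in $e^+e^-$ annihilation at high energy by the Two Stage Model with energy conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first stage of the Two Stage Model is replaced by the QCD cascade with complete splitting functions for gluon emission, energy conservation and running coupling. The ratio $H_q$ of factorial cumulants to factorial moments is obtained to all orders in $q\gamma_0$, where $\gamma_0\propto\sqrt{\alpha_s}$. It is shown that in $e^+e^-$ annihilation $q^{16/9}H_q$ tends at high energy to a function of $q\gamma_0$ that does not depend on hadronization. This function changes sign infinitely often, and its oscillations are fixed by the zeros of one entire function.

## 1 Introduction

The study of multiparticle production starts from the multiplicity distribution (MD) $P_n=\sigma_n/\sigma$ and its moments. The cleanest process is $e^+e^-\to(Z^0/\gamma)\to q\bar q$, where two jets develop first by a perturbative cascade and then by hadronization. The fine structure of the MD is seen in the ratio $H_q$ of the factorial cumulant of rank $q$ to the factorial moment. At the $Z^0$ this ratio has a negative minimum at $q=5$ and then oscillates [1].

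The Two Stage Model (TSM) joins Giovannini's Markov cascade [2] to binomial hadronization. Kokoulina [3] fitted it to data from 14 to 189 GeV, obtained oscillations, and attributed their long period to hadronization. Truncation of the MD also produces oscillations [4].

In QCD, Dremin [5] predicted a minimum at $q\sim1/\gamma_0$ from the first terms of a series in $q\gamma_0$. Further terms give oscillations [6], but the series is cut off in a region where its parameter exceeds unity. The moment equations have also been solved recursively at fixed coupling [7] and numerically at running coupling [8]. Dokshitzer [9] summed the powers of $q\gamma_0$ in the factorial moments of a simplified model, and this summation underlies the recent description of MD by Dokshitzer and Webber [10]. We know of no summation with the complete kernels, and of no proof that the oscillations survive it.

We give both. As the energy grows with $s=q\gamma_0$ fixed,
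$$q^{16/9}H_q^{e^+e^-}\to{\cal H}_{ee}(s),\qquad q^2H_q^{\rm gluon}\to{\cal H}_G(s).\tag{1}$$
The limits, given in (29), have no free parameters and change sign infinitely often.

## 2 Two Stage Model with energy conservation

In the notation of [3], the generating function of the untruncated TSM satisfies
$$\ln G=k_p\sum_{m\ge1}\frac1m\Big(\frac{\overline m}{\overline m+k_p}\Big)^m(Q_g^H)^m+2N\ln\Big[1+\frac{\overline n^h}{N}(z-1)\Big]+{\rm const}.\tag{2}$$
If $Q_g^H$ generates a probability distribution, the first term has nonnegative derivatives at $z=1$. The second has positive derivatives of odd order. Hence $H_q>0$ for every odd $q$, and two consecutive ranks are never both negative. To obtain long waves we change the first stage.

Let $y=\ln(Q/Q_0)$, where $Q$ is the hardness of a jet and $Q_0$ is the cutoff. Let $Z_i(y,u)=\sum_nP_n(1+u)^n$ for gluon and quark jets, $i=G,F$. As in [3], we keep gluon fission and quark bremsstrahlung and omit quark pair creation. The evolution equations [11,12] are then
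$$Z_i'(y)=\int_0^1\frac{dx}{x}\,p_i(x)\,\omega(y,x)\big[Z_G(y+\ln x)Z_i(y+\ln(1-x))-Z_i(y)\big],\tag{3}$$
$$p_G=(1-x+x^2)^2,\qquad p_F=c_F(1-x+x^2/2).\tag{4}$$
Here $c_F=4/9$, and we put $c_G=1$. The coupling is $\gamma_0^2(y)=6\alpha_s/\pi=\beta^2/(y+\lambda)$ with $\lambda>0$. The weight is $\omega=\gamma_0^2(y+\ln[x(1-x)])$ when this argument is positive, and $\omega=0$ otherwise. For annihilation $Z_{ee}=Z_F^2$.

Hadronization is the initial condition $Z_i(0,u)=Q_i^H(1+u)$. We allow any distributions with nonzero mean and a finite exponential moment, including the binomial ones of [3].

Two published results are used. First, the mean multiplicity of a gluon jet obeys [11,12]
$$N'(y)/N(y)=\gamma_0(y)+O(\gamma_0^2).\tag{5}$$
Second, the moments of the double logarithmic approximation (DLA) are $F_q^{\rm DLA}=2q\,q!\,D_q/C_0^q$, with $C_0\simeq2.552$ and [10,12]
$$\Big(q-\frac1q\Big)D_q=\sum_{m=1}^{q-1}D_mD_{q-m}\quad(q\ge2),\qquad D_q=1+O(q^{-2}),\quad D_q>0.\tag{6}$$
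This recursion is equivalent to
$$\Phi(u)\equiv1+2\sum_{q\ge1}qD_qu^q=\exp\Big(2\sum_{q\ge1}D_qu^q/q\Big).\tag{7}$$

## 3 Dynamics of multiparticle production at high rank

We fix $S>0$ and let the jet scale $Y$ tend to infinity. Throughout,
$$\gamma=\gamma_0(Y)\asymp Y^{-1/2},\qquad 1\le q\le S/\gamma,\qquad s=q\gamma .$$
Constants $C$ may depend on $S$ and on the model, but not on $q$ or $Y$. We write $\tilde O(x)$ for $O(x\ln^kY)$ with a fixed $k$.

Put $Z_G=1+\sum a_q(y)u^q$. Equation (3) becomes
$$a_q'={\cal L}a_q+A_q,\tag{8}$$
where
$${\cal L}v=\int\frac{dx}xp_G\,\omega\,[v(y+\ln x)+v(y+\ln(1-x))-v(y)],$$
$$A_q=\sum_{m=1}^{q-1}\int\frac{dx}xp_G\,\omega\,a_m(y+\ln x)\,a_{q-m}(y+\ln(1-x)).$$

**Growth with energy.** Define
$$E(y)=\exp\int_0^y\gamma_0,\qquad T=\ln^2Y,\qquad\delta=\gamma T^2,\qquad\Delta_q=\frac T{q\gamma},$$
and set $y_1=Y-10\Delta_1\ln Y$, $y_q=y_{q-1}+5\Delta_q$. Then $y_q\le Y-\Delta_1$, and $\gamma_0=\gamma(1+O(\delta))$ on $[y_1-\Delta_1,Y]$. We show by induction on $q$ that for $y_q\le y\le Y$
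$$|a_q'/a_q-q\gamma|\le\eta_q,\qquad\eta_q=q\,\tilde O(\gamma^2),\tag{9}$$
$$a_q(y')\le a_q(y)\,[E(y')/E(y)]^{3q/4}\qquad(0\le y'\le y).\tag{10}$$
For $q=1$ both follow from (5), with $\eta_1=C\gamma\delta$. Let $q\ge2$ and $y^\circ=y_{q-1}+2\Delta_q$. The constants in the induction step need only $\eta_m\le m\gamma/100$ for $m<q$.

*The source.* For $y\ge y^\circ$, define $\tilde A$ by restricting the $m$-th integral in $A_q$ to $-\ln x\le\Delta_m$ and $-\ln(1-x)\le\Delta_{q-m}$. All arguments then lie where (9) holds. The range $1/3<x<2/3$ contributes at least $\gamma^2a_m(y)a_{q-m}(y)/C$. By (10), the omitted range contributes at most $CYe^{-3T/4}a_m(y)a_{q-m}(y)$. Since $\partial_y\ln\omega=O(\gamma^2)$ in the retained range,
$$A_q=\tilde A\,(1+O(e^{-T/2})),\qquad|\tilde A'/\tilde A-q\gamma|\le\eta\equiv\max_m(\eta_m+\eta_{q-m})+C\gamma^2.\tag{11}$$
For $y<y^\circ$ we put $\tilde A(y)=\tilde A(y^\circ)[E(y)/E(y^\circ)]^q$. There (10) gives $A_q(y)\le Y^C\tilde A(y^\circ)[E(y)/E(y^\circ)]^{3q/4}$.

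For $y\ge y^\circ$, the first term of ${\cal L}\tilde A/\tilde A$ is $\gamma^2\int(dx/x)\,p_G\,x^{q\gamma+O(\eta+q\gamma\delta)}$, up to a relative error $O(\delta)$. The other two terms together are $O(\gamma^2)$. Thus
$${\cal L}\tilde A/\tilde A=\gamma/q+O(\eta/q^2+\gamma\delta).\tag{12}$$

*Comparison.* The only negative term of $\cal L$ is local, so $\partial_y-{\cal L}$ obeys the comparison principle. For $r\ge3/2$, since $p_G\le1$ and $E$ increases,
$${\cal L}E^r\le E^{r-3/2}\int\frac{dx}x\,\omega\,E^{3/2}(y+\ln x)=\big(\tfrac23+o(1)\big)\gamma_0E^r\qquad(y\to\infty).$$
Hence $(\partial_y-{\cal L})E^r\ge\gamma E^r/2$ for $y$ above a fixed $y_*$. Put
$$U_\pm=\frac{\tilde A}{q\gamma-\gamma/q\mp\eta'}\pm BE^{3q/4},\tag{13}$$
with $\eta'=\eta+C(\eta/q^2+\gamma\delta)$ and $B=Y^C\tilde A(y^\circ)E(y^\circ)^{-3q/4}$. For large constants $C$ we have $\pm[(\partial_y-{\cal L})U_\pm-A_q]\ge0$ on $[y_*,Y]$. Above $y^\circ$ this follows from (11) and (12). Below $y^\circ$ the term with $B$ dominates.

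For $y\le y_*$ a jet contains at most $e^{y_*}$ partons, so $a_q\le C^q$. Jensen's inequality gives $a_m(y^\circ)\ge(N(y^\circ)/2m)^m$, and so $B\gg C^q$. Therefore $U_-\le a_q\le U_+$ on $[0,y_*]$, and by comparison on all of $[0,Y]$.

*Closing the induction.* For $y\ge y^\circ+\Delta_q$ the second term of (13) has relative size at most $Y^Ce^{-T/5}$. Hence $|A_q/a_q-q\gamma+\gamma/q|\le\eta'+\gamma\delta$.

For $y\ge y^\circ+2\Delta_q$, estimate (12) then holds with $a_q$ in place of $\tilde A$. In the first term of $\cal L$, the replacement costs $(\gamma/q)\,O(\eta'/q\gamma)$, and arguments below $y-\Delta_q$ are negligible because $a_q\le U_+$. The other two terms give $O(\gamma^2\ln Y)$: for $x>Y^{-K}$ we bound them separately, and for $x<Y^{-K}$, with $K$ large, we use $|a_q'|\le Y^Ca_q$, which follows from (8).

Now (8) gives $\eta_q=\eta+C(\eta/q^2+\gamma\delta)$, that is,
$$\frac{\eta_q}q\le\Big(1+\frac C{q^2}\Big)\max_{m<q}\frac{\eta_m}m+\frac{C\gamma\delta}q .$$
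Thus $\eta_q\le Cq\gamma\delta\ln Y$, which is (9). The function $a_qE^{-3q/4}$ increases after $y^\circ+2\Delta_q$ and gains a factor $e^{T/5}$ before $y_q$. By (13), its earlier values are at most twice its value at $y^\circ+2\Delta_q$. This proves (10).

**The recursion at the jet scale.** Let
$$M_i(a,b)=\int_0^1\frac{dx}x\,p_i(x)\,x^a(1-x)^b.$$
We have obtained
$$(q\gamma-\gamma/q)\,a_q(Y)=(1+\tilde O(\gamma))\,\gamma^2\sum_{m=1}^{q-1}a_m(Y)\,a_{q-m}(Y)\,M_G(m\gamma,s-m\gamma).$$
Symmetrize in $m\leftrightarrow q-m$ and put $b_q=\frac12\gamma\,\Gamma(s)\,a_q(Y)$. Then
$$\Big(q-\frac1q\Big)b_q=(1+\tilde O(\gamma))\sum_{m=1}^{q-1}b_mb_{q-m}P(m\gamma,s-m\gamma),\tag{14}$$
$$P(a,b)=1-\frac{2ab}{s(s+1)}+\frac{a(a+1)b(b+1)}{s(s+1)(s+2)(s+3)},\qquad s=a+b.\tag{15}$$
The function $P$ is the mean of $p_G$ in the beta distribution with parameters $a,b$, so $9/16\le P\le1$.

The continuous form of (14) is
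$$s\,h(s)=\int_0^sh(a)\,h(s-a)\,P(a,s-a)\,da,\qquad h(0)=1.\tag{16}$$
To solve it near zero, put $h=s^{\nu s}(1+s^2\chi(s))$ and $a=vs$. The kernel becomes $[v^v(1-v)^{1-v}]^{\nu s}P$. It is analytic in $s$, and its integral over $v$ is $1-(\nu/2+11/36)s+O(s^2)$. We take $\nu=-11/18$. The equation for $\chi$ is then a contraction on analytic functions in a small disc, because its leading linear part $2\int_0^1v^2\chi(vs)\,dv$ has norm $2/3$.

Once $h$ is known on $[0,s_1]$, (16) is a linear Volterra equation with positive kernel on $[s_1,2s_1]$. So $h$ continues to a positive function on $[0,\infty)$. Differentiating (16) shows that $|h'|\le C(1+|\ln s|)$ on $(0,S]$.

**Solution of the recursion.** Equation (14) is invariant under $b_q\to\xi^qb_q$. Write $\xi^qb_q=D_qh(s)(1+e_q)$.

The function $W(a)=h(a)h(s-a)P(a,s-a)/h(s)$ has mean 1 on $[0,s]$ and total variation $O(s+s|\ln s|)$. With (6) this gives
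$$\sum_mD_mD_{q-m}W(m\gamma)=(q-1/q)D_q\,(1+\tilde O(\gamma)).$$
So $1+e_q$ is a weighted mean of the products $(1+e_m)(1+e_{q-m})$, multiplied by $1+\tilde O(\gamma)$. The weights are
$$\frac1{q-1}\Big[1+O\big(m^{-2}+(q-m)^{-2}+q^{-1}+s+s|\ln s|\big)+\tilde O(\gamma)\Big].$$
As long as $\mu_q\equiv\max_{m<q}|e_m|\le1$, it follows that
$$(q-1)e_q=2\sum_{m<q}e_m+z_q,\qquad|z_q|\le\tilde O(q\gamma)+C\mu_q+C(s+s|\ln s|+\mu_q)\sum_{m<q}|e_m|.\tag{17}$$

First choose $\xi$ so that $e_1=0$, and let $q\le q_0=\lfloor\gamma^{-1/2}\rfloor$. The weighted mean property gives $e_q=\tilde O(q\gamma)$ by induction, and hence $z_q=\tilde O(q\gamma)$. By (17), the sequence $\sum_{m\le q}e_m/[q(q+1)]$ has increments $z_q/(q^3-q)$. Summing them from $q$ to $q_0$ yields $e_q=\mu q+\tilde O(\gamma)$, with a constant $\mu=\tilde O(\gamma)$. Replace $\xi$ by $\xi e^{-\mu}$. Then $e_q=\tilde O(\gamma)$ for all $q\le q_0$.

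For $q>q_0$, assume inductively that $\mu_q\le q\gamma^{4/3}$, and put $V_q=\sum_{m\le q}|e_m|$. Then (17) gives
$$\frac{V_q}{q(q+1)}\le\Big(1+\frac{C\sqrt s}q\Big)\frac{V_{q-1}}{(q-1)q}+\tilde O(\gamma/q^2).$$
The product of the factors in parentheses is bounded. Hence $V_q=\tilde O(\gamma^{3/2}q^2)$ and $e_q=\tilde O(\gamma^{3/2}q)$, which closes the induction. We have found
$$\xi^qa_q(Y)=\gamma^{-1}D_qf(s)\,(1+\tilde O(\gamma^{1/2})),\qquad f(s)=\frac{2h(s)}{\Gamma(s)}.\tag{18}$$

For the normalized factorial moments of a gluon jet this reads
$$F_q=F_q^{\rm DLA}\,\zeta^q\,\frac{h(q\gamma)}{\Gamma(1+q\gamma)}\,(1+\tilde O(\gamma^{1/2})),\qquad\zeta=\frac{C_0}{\xi N(Y)}=1+\tilde O(\gamma).\tag{19}$$
For the soft kernel $p_G=1$ one has $h=1$, and (19) contains the factor $1/\Gamma(1+q\gamma)$ of [9,10]. The complete kernel adds the factor $h=1-\frac{11}{18}s\ln s+\dots$, which is of the same order. Hadronization enters the limit only through the scale $\xi$.

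## 4 Oscillation of moments in MD

For a generating function $Z$,
$$H_q=\frac{K_q}{F_q}=\frac{[u^q]\ln Z}{[u^q]Z},\tag{20}$$
so $\xi$ cancels. Formula (18) alone does not determine $H_q$, because $K_q$ is smaller than the error in $F_q$. We first construct the limiting cumulants and find their signs, and then prove convergence.

**The limiting functions.** Define $f_i$ by
$$s f_i(s)=\int_0^sf(a)f_i(s-a)M_i(a,s-a)\,da,\qquad f_i\sim\frac{2^{c_i}s^{2c_i-1}}{\Gamma(2c_i)}\quad(s\to0).\tag{21}$$
By (16), $f_G=f$. For the quark, $g=\Gamma(1+s)f_F$ obeys
$$sg(s)=2\int_0^sh(a)\,g(s-a)\,P_F\,da,$$
where $P_F\in[c_F/2,c_F]$ is the mean of $p_F$ in the beta distribution with parameters $a,\ s-a+1$. The substitution $g\propto s^{2c_F-1+\nu s}(1+s\chi)$ gives a contraction whose leading norm is $2c_F/(2c_F+1)$. The solution continues positively, as before.

Both $h$ and $g$ lie between $e^{-Cs}$ and $e^{Cs}$ for $s\ge1$. To see this, take $\theta$ small and $\Lambda$ large.

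- The function $he^{-\Lambda s}$ is at most 2 on $[0,\theta]$ and at most $1/4$ on $[\theta,16\theta]$. By (16) with $P\le1$, it stays below $1/4$.
- The function $he^{\Lambda s}$ is at least 4 on $[\theta,4\theta]$. By (16) with $P\ge9/16$, it stays above 4.
- The upper bound for $g$ follows from its linear equation once $\int he^{-\Lambda s}ds\le1/4$. The lower bound follows from the part $s-a<1/2$ of the integral.

Consequently the functions
$$\varphi_i(w)=\int_0^\infty f_i(s)e^{sw}ds\quad\text{are entire, and}\quad\ln\varphi_i(\sigma)\asymp e^\sigma\quad(\sigma\to+\infty).\tag{22}$$
On each horizontal line, $\varphi_i\sim(2/w^2)^{c_i}$ and $\psi_i\equiv\varphi_i'/\varphi_i\to0$ as ${\rm Re}\,w\to-\infty$. With $t=-\ln(1-x)$, the transform of (21) is
$$\psi_i(w)=\int_0^1\frac{dx}xp_i\,\varphi_G(w+\ln x)\exp\Big[-\int_0^t\psi_i(w-t')\,dt'\Big].\tag{23}$$

**Zeros and signs.** Let
$$J(w)=\int_0^1\frac{dx}x(1-x)^{-1/2}|\varphi_G(w+\ln x)|.$$
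If $|\psi_i|\le1/2$ to the left of $w$, then (23) gives $|\psi_i(w)|\le J(w)$. By continuity, $\varphi_i$ has no zeros and $|\psi_i|\le J$ on every leftward ray on which $J<1/2$.

This covers a half-plane ${\rm Re}\,w\le-\Lambda$. By the Riemann–Lebesgue lemma it also covers ${\rm Re}\,w\le\sigma$ with $|{\rm Im}\,w|$ large, for every $\sigma$. So each left half-plane contains finitely many zeros $w_k$. None is real, since $f_i>0$.

Replacing the exponential in (23) by 1 gives the transform of $f(s)M_i(s,0)$. The remainder is bounded by
$$\int_0^1\frac{dx}x(1-x)^{-1/2}|\varphi_G(w+\ln x)|\int_0^tJ(w-t')\,dt'.$$
By Plancherel's theorem, $\varphi_G$ and $J$ are square integrable on vertical lines, with norms bounded in each left half-plane. So the remainder is integrable on these lines. Hence
$$\psi_i(w)=\int_0^\infty\kappa_i(s)e^{sw}ds\qquad({\rm Re}\,w\le-\Lambda)$$
with a continuous $\kappa_i$. Move the inversion contour of the remainder to any line ${\rm Re}\,w=\sigma$ free of zeros. Counting zeros with multiplicity, we get
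$$\kappa_i(s)=-\sum_{{\rm Re}\,w_k<\sigma}e^{-sw_k}+O(e^{-\sigma s})\qquad(s\to\infty).\tag{24}$$

Zeros do exist. Otherwise $\ln\varphi_i$ is entire, with real part at most $Ce^\sigma$ on ${\rm Re}\,w\le\sigma$ for $\sigma\ge1$. The Borel–Carathéodory inequality, in discs centred on ${\rm Re}\,w=-\Lambda$, then gives $|\psi_i|\le C\sigma(e^\sigma+|{\rm Im}\,w|)$ on ${\rm Re}\,w=\sigma$. Integrate $\kappa_i$ against a smooth function with compact support in $s>1$, and send the contour to $\sigma=+\infty$. The result is zero, so $\kappa_i$ vanishes for $s>1$. But then $\ln\varphi_i(\sigma)=O(e^\sigma/\sigma)$, contrary to (22).

Let $\sigma_1$ be the least real part of a zero. By (24), $e^{\sigma_1s}\kappa_i(s)$ equals a nonzero trigonometric sum without constant term, plus $o(1)$. Such a sum is almost periodic and has mean zero. Therefore $\kappa_i$ takes both signs in every sufficiently distant interval of some fixed length.

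We shall also need the inverse transform of (23):
$$\kappa_i(s)=f(s)M_i(s,0)+\int_0^1\frac{dx}xp_i\int_0^sf(a)\,x^aR_x(s-a)\,da.\tag{25}$$
Here $R_x$ is the convolution exponential of $-\kappa_i(s)(1-e^{-st})/s$, with its delta function removed. The second term is $O(s^2)$, so $\kappa_i=2c_i+O(s|\ln s|)$ at small $s$.

**Convergence of the cumulants.** Rescale $u\to\xi u$ and put $\tau=Y-y$. Equations (9), (10) and (18) give, for $0\le\tau\le Y$,
$$a_q\le Cqe^{-3s\tau/4},\qquad a_q=\gamma^{-1}D_qf(s)e^{-s\tau}+\tilde O(\gamma^{1/2})\,qe^{-2s\tau/3}.\tag{26}$$
Write $\ln Z_i=\sum k_q(y)u^q$ and $\ell_q(\tau)=k_q'(y)$. Dividing (3) by $Z_i$ gives an equation in which no large terms cancel:
$$\ell_q=\int\frac{dx}xp_i\,\omega\,a_q(y+\ln x)+\int\frac{dx}xp_i\,\omega\Big[\sum_{m=1}^{q-1}a_m(y+\ln x)\,r_{q-m}+r_q\Big],\tag{27}$$
$$1+\sum_qr_qu^q=\exp\Big(-\sum_qu^q\int_\tau^{\tau+t}\ell_q\,d\tau'\Big).$$

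First let $\tau\ge Y/2$. Use the submultiplicative norm $\|X\|=\sum_{0\le q\le S/\gamma}|X_q|e^{q\gamma\tau/2}$. By (26), $\|Z_G-1\|\le Ce^{-\gamma Y/8}$ at all scales up to $Y-\tau$. The same holds for $Z_F$ at $y=0$, because $\xi\le e^{-\gamma Y}$. By (3), the running maximum of $\|Z_F\|$ grows at a rate at most $CYe^{-\gamma Y/8}$. Thus $Z_i-1$, $Z_i'$ and $Z_i'/Z_i$ all have norm at most $Y^Ce^{-\gamma Y/8}$. In particular $|\ell_q|\le e^{-\gamma Y/10}e^{-s\tau/2}$, and $k_q(0)$ is negligible.

For $\tau\le Y/2$ we regard (27) as a fixed point equation, with these values as history, in the norm
$$|\ell|_\Lambda=\sup_{q,\tau}\frac{|\ell_q(\tau)|}{\gamma\,e^{s(\Lambda-\tau/2)}}.$$
Here $\omega\le C\gamma^2$, except in the range $x(1-x)<e^{-Y/4}$, whose contribution is negligible. By (26), the first term of (27) has a norm bounded independently of $\Lambda\ge0$.

If $|\ell|_\Lambda\le K$, then
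$$\Big|\int_\tau^{\tau+t}\ell_q\,d\tau'\Big|\le K\gamma\min(t,2/s)\,e^{s(\Lambda-\tau/2)}.$$
The last factor is multiplicative in $q$, and $\sum_q\gamma\min(t,2/s)\le2+2\ln(1+St)$. Hence
$$|r_q|\le C_K\,\gamma\,t\,(1+t)^{2K}e^{s(\Lambda-\tau/2)},$$
and a bound of the same form holds for the Lipschitz constant of $r_q$. The function $t(1+t)^{2K}$ is integrable against $dx/x$. So the norm and the Lipschitz constant of the second term of (27) are at most
$$C_K\gamma^2\Big(1+\sum_mme^{-m\gamma\Lambda}\Big)\le C_K(\gamma^2+\Lambda^{-2}).$$
Choose $K$ large, and then $\Lambda$ large. The map is now a contraction of the ball of radius $K$. Its fixed point is the true $\ell$, since the solution of (27) with a given history is unique.

Insert the trial function
$$\hat\ell_q=\gamma\,[\kappa_i(s)+2c_i(D_q-1)]\,e^{-s\tau}.$$
By (26), the first term of (27) is
$$\gamma\,[f(s)M_i(s,0)+2c_i(D_q-1)]\,e^{-s\tau}+\tilde O(\gamma^{3/2})\,e^{-s\tau/2}.$$
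In the second term, $\gamma e^{-s\tau}$ factors out up to errors $o(1)$ in norm. What remains consists of Riemann sums for the convolutions in (25). They converge uniformly, dominated by the bounds above. The corrections $D_q-1$ are summable and carry weight $O(\gamma)$ in these sums.

Thus $\hat\ell$ solves (27) up to $o(1)$ in norm, and $|\ell-\hat\ell|_\Lambda\to0$. Integration over $\tau$ gives
$$q\,k_q(Y)=\kappa_i(s)+2c_i(D_q-1)+\varepsilon_q,\qquad\max_q|\varepsilon_q|\to0.\tag{28}$$
The second term of (27) is $O(\gamma s^2e^{-s\tau/2})$, and that of (25) is $O(s^2)$. So we also have $|\varepsilon_q|\le Cs^2+\tilde O(\gamma^{1/2})$. The two bounds together imply $\sum_q|\varepsilon_q|/q\to0$.

**The ratio $H_q$.** Consider $j$ jets of type $i$, and put $\rho=jc_i$. For annihilation $\rho=8/9$, and for one gluon jet $\rho=1$. By (7) and (28), up to order $u^{S/\gamma}$,
$$Z_i^j=\Phi^\rho\exp\sum_q\Big[\gamma\,d(q\gamma)+\frac{j\varepsilon_q}q\Big]u^q,\qquad d(s)=j\,\frac{\kappa_i(s)-2c_i}s .$$
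The function $d$ is integrable at zero. By (6) and (7), $(1-u)^{2\rho}\Phi^\rho$ has absolutely summable coefficients with sum $2^\rho$. Since $2\rho>1$, the coefficients of $(1-u)^{-2\rho}$ multiplied by $\gamma^{2\rho-1}$ converge uniformly to $s^{2\rho-1}/\Gamma(2\rho)$.

Therefore $\gamma^{2\rho-1}[u^q]Z_i^j$ converges uniformly to the convolution of $2^\rho s^{2\rho-1}/\Gamma(2\rho)$ with the convolution exponential of $d$. The transform of this limit has logarithmic derivative $j\psi_i$ and behaves as $(2/w^2)^\rho$ for $w\to-\infty$. So it equals $\varphi_i^j$, and the limit is the $j$-fold convolution of $f_i$.

Substituting into (20) gives the final result. As $Y\to\infty$, uniformly for $s=q\gamma_0(Y)$ in compact subsets of $(0,\infty)$,
$$\boxed{\;q^{16/9}H_q^{e^+e^-}\to{\cal H}_{ee}(s)=\frac{2s^{7/9}\kappa_F(s)}{(f_F*f_F)(s)},\qquad q^2H_q^{\rm gluon}\to{\cal H}_G(s)=\frac{s\,\kappa_G(s)}{f(s)}\;}\tag{29}$$
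The functions on the right are determined by (16), (21) and (25). They contain neither the hadronization law nor $\beta$ and $\lambda$.

The denominators in (29) are positive, so ${\cal H}_{ee}$ and ${\cal H}_G$ have the signs of $\kappa_F$ and $\kappa_G$. This has three consequences.

1. By (28), $H_q>0$ for $q\le s_0/\gamma_0$, with some fixed $s_0>0$. The first negative value occurs at a rank of order $1/\gamma_0\asymp\sqrt{\ln Q}$.
2. For any given $L$ and all sufficiently high energies, $H_q$ has $L$ waves of alternating sign at ranks of order $1/\gamma_0$. Each wave contains of order $1/\gamma_0$ consecutive ranks.
3. The distant waves follow (24). If the leftmost zeros form one conjugate pair $w_1,\bar w_1$, their period in $q$ approaches $2\pi/(\gamma_0|{\rm Im}\,w_1|)$.

As a check, we expand (25) at small $s$. Here $R_x\to-2t$ for the gluon, and
$$sM_G(s,0)=1-\tfrac{11}{12}s+\tfrac{203}{144}s^2+\dots,\qquad\int_0^1\frac{dx}xp_G\,t=\frac{\pi^2}6-\frac{65}{144}.$$
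Hence
$${\cal H}_G(s)=1-\frac{11}{12}s+\frac{67-6\pi^2}{36}s^2+o(s^2).\tag{30}$$
These are Dremin's coefficients $2h_1$ and $h_2$ [5]. The quadratic polynomial in (30) has no real zero, so the sign changes established above cannot be seen at that order.

## 5 Conclusions

With energy conservation in its first stage, the TSM has a high-energy limit in which $H_q$ is known to all orders in $q\gamma_0$. This limit oscillates without any truncation of the MD and for every admissible hadronization law. The long waves come from the cascade, and they move to ranks of order $\sqrt{\ln Q}$ as the energy grows.

The result is derived for equations (3), which define the model beyond their established next-to-leading accuracy in QCD. Power counting suggests that quark pair creation does not change (29), but we have not proved this. We have not computed the zeros $w_k$ numerically or fitted data. At LEP $\gamma_0\approx0.5$, so corrections to the limit may be large there.
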